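# Level by level equivalence for indecomposable ultrafilters and arbitrary Easton functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apter and Shelah forced strong compactness and supercompactness to agree level by level, in a model of GCH. We strengthen their theorem in two ways. First, strong compactness is replaced by a much weaker property: in our model, for regular $\theta<\lambda$, there is a uniform $\theta$-indecomposable ultrafilter on $\lambda$ if and only if some cardinal in $(\theta,\lambda]$ is $\lambda$-supercompact. No completeness is assumed. Second, the continuum function on the regular cardinals can be any Easton function.

## 1. Introduction

"Regular" means infinite regular. *Level by level equivalence* (LLE) is the following statement:

> For all uncountable regular $\kappa\le\lambda$, the cardinal $\kappa$ is $\lambda$-strongly compact if and only if it is $\lambda$-supercompact or a measurable limit of $\lambda$-supercompact cardinals.

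The second alternative cannot be omitted, by Menas [Me1]. Singular $\lambda$ cannot be included, by a theorem of Magidor [AS, Lemma 7].

### Previous results

Apter and Shelah [AS] proved that every model of GCH has a cofinality-preserving extension satisfying GCH and LLE, in which every instance of $\lambda$-supercompactness for regular $\lambda$ is preserved. Hamkins [H] later gave a general theorem for showing that such iterations create no new instances.

Apter obtained LLE together with various failures of GCH. These include failures and Easton theorems at the level of the least supercompact cardinal [A1, A2, A4]. They also include failure at every inaccessible, in a universe where no cardinal is supercompact up to an inaccessible [A3]. Without LLE, Menas [Me2] realized locally definable Easton functions on all regular cardinals while preserving supercompact cardinals.

Goldberg [G1, G2] proved that the Ultrapower Axiom implies LLE at successor $\lambda$. It also implies that if a successor cardinal $\lambda$ carries a uniform countably complete ultrafilter, then some $\kappa\le\lambda$ is $\lambda$-supercompact. At inaccessible $\lambda$ his argument gives ${<}\lambda$-supercompactness. The Ultrapower Axiom is not known to be consistent with a supercompact cardinal.

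### The new result

For regular $\theta$, an ultrafilter $U$ is *$\theta$-indecomposable* if every function from its underlying set into $\theta$ is bounded on a set in $U$. This is much weaker than $\theta^+$-completeness. A uniform $\omega_1$-indecomposable ultrafilter can exist on $\aleph_{\omega+1}$ [BDM], on a non-measurable inaccessible [S], or on a non-measurable weakly compact cardinal [RYY].

An *Easton function* is a definable nondecreasing class function $F$ from the regular cardinals to the cardinals with $\operatorname{cf}F(\lambda)>\lambda$. Given $F$, define by recursion on regular $\lambda$:
$$\hat\lambda=\text{the least regular }\rho\text{ such that }F(\lambda)\le\rho^+\text{ and }\hat\gamma<\rho\text{ for all regular }\gamma<\lambda .$$
For regular $\rho\ge\kappa$, say that $\kappa$ is *$\rho$-supercompact for $F$* if there is $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\rho$, ${}^\rho M\subseteq M$, and $j(F)\cap H(\rho^+)=F\cap H(\rho^+)$.

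**Main Theorem.** Assume GCH and let $F$ be an Easton function. There is a cofinality-preserving class forcing extension $V[G]\models\mathrm{ZFC}$ such that the following hold.

1. In $V[G]$, $2^\lambda=F(\lambda)$ for every regular $\lambda$.
2. Let $\kappa\le\lambda$ be regular. If $\kappa$ is $\hat\lambda$-supercompact for $F$ in $V$, then $\kappa$ is $\lambda$-supercompact in $V[G]$. If $\kappa$ is $\lambda$-supercompact in $V[G]$, then it is $\lambda$-supercompact in $V$.
3. In $V[G]$, for all regular $\theta<\lambda$, the following are equivalent:
   - (a) $\lambda$ carries a uniform $\theta$-indecomposable ultrafilter;
   - (b) $\lambda$ carries a uniform $\theta^+$-complete ultrafilter;
   - (c) some cardinal in $(\theta,\lambda]$ is $\lambda$-supercompact.
4. In $V[G]$, let $\theta<\kappa\le\lambda$ be cardinals with $\theta,\lambda$ regular. Then $P_\kappa\lambda$ carries a fine $\theta$-indecomposable ultrafilter if and only if some cardinal in $(\theta,\kappa]$ is $\lambda$-supercompact.
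5. $V[G]$ satisfies LLE.

**Corollary A.** Every model of GCH has a cofinality-preserving extension satisfying GCH and (3)–(5), with exactly the same $\lambda$-supercompact cardinals $\kappa\le\lambda$ for every regular $\lambda$.

**Corollary B.** If $F$ is $\Sigma_2$-definable without parameters, then $V$ and $V[G]$ have the same supercompact cardinals. For example, over any model of GCH one can force (3)–(5) and "$2^\lambda=\lambda^{++}$ for every regular $\lambda$" while preserving all supercompact cardinals.

Corollary A has the same hypothesis as the Apter–Shelah theorem and a stronger conclusion. We show that (3) implies LLE in ZFC. The converse fails: in the model of [BDM], cut at the first inaccessible if there is one, LLE holds vacuously and (3) is false. Clause (3) also goes beyond the quoted consequences of the Ultrapower Axiom, since it covers inaccessible $\lambda$ and countably incomplete ultrafilters.

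To my knowledge, the consistency of (3) with supercompact cardinals is new, and so is LLE with an arbitrary Easton function on all regular cardinals. For general $F$, I do not claim that the sufficient condition in (2) is optimal. For a single pair $(\kappa,\lambda)$, without LLE, see [CFH].

**Sources of the method.** From [AS] I take the plan of placing an obstruction on $\lambda^+$, tying it to new subsets of $\lambda$, and making it removable by distributive forcing. The obstruction used here is different: it is a nontrivial coherent sequence. Its effect on ultrafilters resembles that of squares and ascent paths [LRZ, RYY]. Iterating Easton products is due to Menas [Me2]. Step 3 of Section 6 adapts Magidor's method of partial master conditions [Ma], which is also used in [AS].

## 2. Conventions and standard facts

We write $q\le p$ when $q$ is stronger, and we allow preorders. "$\nu$-closed" and "$\nu$-directed closed" refer to families of size less than $\nu$. A poset is *$\nu$-strategically closed* if the player moving at even and limit stages can keep a decreasing sequence going for $\nu$ steps. $\operatorname{Add}(\gamma,\mu)$ consists of the partial functions $\mu\times\gamma\to2$ of size less than $\gamma$.

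Sums of $2$-valued functions are taken mod 2. If $c$ is a function of $(a,k)$ and $s$ is a function of $a$, then $(c+s)(a,k)=c(a,k)+s(a)$. We write $\Delta(s,s')$ for the set of points in the common domain at which $s$ and $s'$ differ.

We use the standard theory of projections, lifted embeddings and Easton-support iterations [C]. In particular, the tails of the iterations below inherit strategic and directed closure from their stages. We also use the following facts.

**(F1)** (Easton's lemma.) If $A$ is $\lambda^+$-cc and $T$ is $\lambda^+$-closed, then $T$ adds no $\lambda$-sequences of ordinals to the extension by $A$.

**(F2)** [C] Let $N$ be an inner model of $W$, closed under $\rho$-sequences in $W$, and let $Q\in N$.

- If $|Q|\le\rho$ and $g$ is $W$-generic, then $N[g]$ is closed under $\rho$-sequences in $W[g]$.
- Suppose $Q$ is $\rho^+$-strategically closed in $N$, and $N$ has at most $\rho^+$ maximal antichains of $Q$, as counted in $W$. Then $W$ contains an $N$-generic $h$ through any given condition, and $N[h]$ is closed under $\rho$-sequences in $W$.

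**(F3)** [H] Suppose $P$ is nontrivial, $|P|\le\nu<\kappa$, and $P$ forces $\dot Q$ to be $\nu^+$-strategically closed. If $\kappa$ is $\lambda$-supercompact after $P*\dot Q$, then it was so in the ground model.

**(F4)** (Magidor, Menas; see [K, §22] and [Me1].) If $\mu<\mu'\le\lambda$, $\mu$ is ${<}\mu'$-supercompact, and $\mu'$ is $\lambda$-supercompact, then $\mu$ is $\lambda$-supercompact. A measurable limit of $\lambda$-supercompact cardinals is $\lambda$-strongly compact.

## 3. The forcing at one cardinal

Let $\gamma$ be uncountable and regular, with $\gamma^{<\gamma}=\gamma$ and $2^\gamma=\gamma^+$.

A *row* is a pair $(\theta,n)$ with $\theta<\gamma$ regular and $n<\omega$. For $\alpha\le\gamma^+$, let $X_\alpha$ be the set of pairs $(r,\xi)$ with $r$ a row and $\xi<\alpha$. Put $X=X_{\gamma^+}$.

A set $u\subseteq X$ is *thin* if it has fewer than $\theta$ points in each row $(\theta,n)$. For $\tau\le\gamma$, it is *$\tau$-thin* if it is thin and meets only rows $(\theta,0)$ with $\theta\ge\tau$. Both notions define ideals, and only the empty set is $\gamma$-thin. Moreover:

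$$\text{if }\kappa\le\tau,\text{ a union of fewer than }\kappa\text{ many }\tau\text{-thin sets is }\tau\text{-thin.}\tag{$\dagger$}$$

We define three posets.

**The poset $B=B(\gamma)$.** Conditions are triples $(x,i,b)$ with $x\in[X]^{<\gamma}$, $i<\gamma$ and $b:x\times i\to2$. We put $(x',i',b')\le(x,i,b)$ if $x'\supseteq x$, $i'\ge i$, $b'\supseteq b$, and
$$\{a\in x:b'(a,k)=1\}\text{ is thin for every }k\in[i,i').$$
We call $k$ a *column*. Let $B_\alpha$ consist of the conditions with $x\subseteq X_\alpha$.

**The poset $S(\gamma,\tau)$.** Conditions are functions $s:X_\alpha\to2$ with $\alpha<\gamma^+$. We put $s'\le s$ if $\operatorname{dom}s'\supseteq\operatorname{dom}s$ and $\Delta(s,s')$ is $\tau$-thin.

**The poset $K(\gamma,\tau)$.** Conditions are tuples $p=(s,x,i,c)$ with $s\in S(\gamma,\tau)$, $x\in[\operatorname{dom}s]^{<\gamma}$, $i<\gamma$ and $c:x\times i\to2$. We put $(s',x',i',c')\le_\tau(s,x,i,c)$ if $s'\le s$ in $S(\gamma,\tau)$, $x'\supseteq x$, $i'\ge i$, $c'\supseteq c$, and
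$$\{a\in x:c'(a,k)\ne s(a)\}\text{ is thin for every }k\in[i,i').$$

These orders are transitive because the thin and $\tau$-thin sets form ideals. The underlying set of $K(\gamma,\tau)$ does not depend on $\tau$, and it has size $\gamma^+$.

One can always add points to $x$ with arbitrary values, extending $s$ if necessary. One can also add columns, filled with $0$ in $B$ and with $s$ in $K$. So the union of the last coordinates of a generic filter is a total function. For $B_\alpha$ we call this function *generic* as well. For $\gamma=\omega$ we take all three posets to be trivial.

**Lemma 1.**

(a) $B$ is $\gamma$-directed closed, with coordinatewise unions as lower bounds. Each $B_\alpha$ is a regular suborder of $B$.

(b) If $d$ is generic for $B_\alpha$, its filter consists of those $(x,i,b)\in B_\alpha$ such that $b\subseteq d$ and $\{a\in x:d(a,k)=1\}$ is thin for all $k\ge i$.

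(c) Let $w:X_\alpha\times\gamma\to2$ be in the ground model, and suppose $\{a:w(a,k)=1\}$ is thin for all sufficiently large $k<\gamma$. If $d$ is generic for $B_\alpha$ over some outer model, then so is $d+w$.

*Proof.* (a) The closure is immediate. Restriction to $X_\alpha$ is order preserving. If $q\in B_\alpha$ extends the restriction of $p$, we get a common extension by taking the union of $p$ and $q$ and filling the missing entries with $0$.

(b) Conditions in the filter clearly have this property. If $p$ has it, choose $q$ in the filter with $x^q\supseteq x^p$ and $i^q\ge i^p$. Then $q\le p$.

(c) The map $(x,i,b)\mapsto(x,i,b+w{\restriction}(x\times i))$ is an automorphism of the dense set of conditions with $i$ sufficiently large. ∎

**Lemma 2.**

(a) If $\kappa\le\tau$ is regular, then $K(\gamma,\tau)$ is $\kappa$-directed closed.

(b) If $\tau\le\tau'$, the identity is a projection from $K(\gamma,\tau')$ to $K(\gamma,\tau)$. The same holds for $S$. Each $K(\gamma,\tau)$ is $\gamma$-strategically closed.

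(c) $S(\gamma,\gamma)$ is $\gamma^+$-closed. The map $(s,x,i,c)\mapsto(s,(x,i,c+s))$ densely embeds $K(\gamma,\gamma)$ in $S(\gamma,\gamma)\times B$.

(d) For all $\tau,\tau'\le\gamma$ there is a projection from $K(\gamma,\tau)$ to $K(\gamma,\tau')$.

*Proof.* (a) Let $D$ be directed with $|D|<\kappa$, and well-order it. Let $s(a)=s^p(a)$ for the first $p\in D$ with $a\in\operatorname{dom}s^p$. For $p\in D$,
$$\Delta(s,s^p)\subseteq\bigcup_{q\in D}\Delta(s^q,s^p),$$
which is $\tau$-thin by directedness and $(\dagger)$. Taking unions in the other coordinates gives a lower bound.

(b) The identity is order preserving. Given $q\le_\tau p$, overwrite $s^q$ by $s^p$ on $\operatorname{dom}s^p$. The resulting $q'$ is $\le_\tau$-equivalent to $q$, and $q'\le_\gamma p$. This proves the projection claims. In the closure game, the even player uses this operation to keep her own moves $\le_\gamma$-decreasing. At limits she applies (a) with $\kappa=\tau=\gamma$.

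(c) This is immediate, since $S(\gamma,\gamma)$ is ordered by reverse inclusion.

(d) Delete the rows $(\theta,0)$ and rename $(\theta,n+1)$ as $(\theta,n)$. This is an order-preserving map onto $K(\gamma,\gamma)$. An extension of the image of $p$ lifts to an extension of $p$: on the deleted rows, extend $s^p$ by zeros and fill the new columns with $s^p$. So the map is a projection. Now compose with (b). ∎

## 4. Easton products

In this section we work in a model $W$ with a cardinal $\delta$ such that

$$\delta\text{ is }\omega\text{ or a strong limit cardinal, and }2^\nu=\nu^+\text{ for all }\nu\ge\delta.\tag{$*$}$$

Let $I$ be the set of regular cardinals in an interval starting at $\delta$. Given ordinals $\mu_\gamma$ and $\tau_\gamma\le\gamma$, form the Easton-support product
$$R=\prod_{\gamma\in I}\bigl(\operatorname{Add}(\gamma,\mu_\gamma)\times K(\gamma,\tau_\gamma)\bigr).$$
It is $(\min I)$-strategically closed. Let $H$ be $R$-generic and fix $\lambda\in I$. The symbols $X_\alpha,B,B_\alpha$ now refer to level $\lambda$. We use the following notation.

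- $A=R_{<\lambda}\times\operatorname{Add}(\lambda,\mu_\lambda)$, and $g$ is the induced $A$-generic.
- $c:X\times\lambda\to2$ is the function added by $K(\lambda,\tau_\lambda)$.
- $E$ is the induced generic for $S(\lambda,\tau_\lambda)$.
- $\langle e_\alpha:\alpha<\lambda^+\rangle\in W[E]$ is a sequence with $e_\alpha\in E$ and $\operatorname{dom}e_\alpha=X_\alpha$.
- $d_\alpha=c{\restriction}(X_\alpha\times\lambda)+e_\alpha$.
- $\bar R_{>\lambda}$ is $R_{>\lambda}$ with every $\tau_\gamma$ replaced by $\gamma$.

By Lemma 2, $S(\lambda,\tau_\lambda)\times R_{>\lambda}$ is a projection of the $\lambda^+$-closed poset $S(\lambda,\lambda)\times\bar R_{>\lambda}$. So it adds no $\lambda$-sequences, and every proper initial segment of $\langle e_\alpha\rangle$ lies in $W$. The models $W[g][d_\alpha]=W[g][c{\restriction}(X_\alpha\times\lambda)]$ increase with $\alpha$.

**Lemma 3.**

(a) $A\times B$ is $\lambda^+$-Knaster.

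(b) Each $d_\alpha$ is generic for $B_\alpha$ over $W[g]$.

(c) Every $\lambda$-sequence of ordinals in $W[H]$ lies in some $W[g][d_\alpha]$.

(d) Regular cardinals $\le\lambda^+$ remain regular. If $\theta\le\lambda$ is regular, every set of ordinals in $W[H]$ of size $\le\theta$ (respectively $<\theta$) is contained in a set in $W$ of size $\le\theta$ (respectively $<\theta$).

*Proof.* (a) The $K$-coordinates below $\lambda$ can together take at most $\lambda^{<\lambda}=\lambda$ values. The Cohen coordinates together form a partial function of size less than $\lambda$. Two conditions of $B$ are compatible if they have the same $i$ and agree on their common domain. Apply the $\Delta$-system lemma.

(b), (c) In a further extension, choose a generic for $A\times K(\lambda,\lambda)\times\bar R_{>\lambda}$ that projects to $H$. It has the same $g$ and $c$. By Lemma 2(c), it gives a function $e:X\to2$ whose restrictions $e{\restriction}X_\alpha$ lie in $W$ for $\alpha<\lambda^+$, and $d=c+e$ is $B$-generic over $W[g]$. The set $\Delta(e,e_\alpha)\in W$ is thin, so Lemma 1 gives (b).

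By (F1), every $\lambda$-sequence of ordinals in $W[H]$ lies in $W[g][d]$. By (a), it lies in $W[g][d{\restriction}(X_\alpha\times\lambda)]=W[g][d_\alpha]$ for some $\alpha<\lambda^+$.

(d) If $\theta<\delta$, no new $\theta$-sequences are added. If $\theta\in I$, apply (a)–(c) at $\theta$. In both cases the range of each $\theta$-sequence of ordinals is covered by a set of size $\theta$ in $W$. This gives the preservation of regularity. A set of size less than $\theta$ is then contained in a proper initial segment of a ground-model enumeration of such a cover. ∎

**Lemma 4.** Let $\theta$ be regular with $\tau_\lambda\le\theta<\lambda$. There is no uniform $\theta$-indecomposable ultrafilter on $\lambda$ in $W[H]$, or in any extension of $W[H]$ with the same subsets of $\lambda^+$.

*Proof.* Let $r=(\theta,0)$ and $S=S(\lambda,\tau_\lambda)$. For $s\in S$, write $s^r(\xi)=s(r,\xi)$. Call $f:\lambda^+\to2$ a *thread* if $|\Delta(f,s^r)|<\theta$ for every $s\in E$.

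*Claim 1. A uniform $\theta$-indecomposable ultrafilter $U$ on $\lambda$ yields a thread.*

Let $f(\xi)$ be the value of $c((r,\xi),k)$ for $U$-almost all $k$. Suppose that $f$ differs from $s^r$ at every point of a set $y$ of order type $\theta$, where $s\in E$. By Lemma 3(d) and density, some $q$ in the $K(\lambda,\tau_\lambda)$-generic has $\{r\}\times y\subseteq x^q$.

The set $\Delta(s,s^q)$ is thin. So for every $k\ge i^q$, the set
$$\{\xi\in y:c((r,\xi),k)\ne s^r(\xi)\}$$
has size less than $\theta$, and is therefore bounded in $y$. By uniformity and indecomposability, one bound works for $U$-almost all $k$. Above this bound $f$ agrees with $s^r$ on $y$, a contradiction.

*Claim 2. There is no thread in $W'=W[E][H_{>\lambda}]$.*

It suffices to show that $S\times\bar R_{>\lambda}$ adds none. Suppose $(s_0,z_0)$ forces that $\dot f$ is a thread. We build a decreasing sequence $\langle(s_\nu,z_\nu):\nu\le\theta\rangle$ in $W$, with the $s_\nu$ increasing under inclusion.

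Given $(s_\nu,z_\nu)$ with $\operatorname{dom}s_\nu=X_{\xi_\nu}$, choose an extension with strictly larger domain that decides $\dot f(\xi_\nu)=\varepsilon_\nu$. By overwriting, arrange that $s_{\nu+1}\supseteq s_\nu$. At limits, take unions in the first coordinate and lower bounds in the second.

Now change $s_\theta$ to $s$ by setting $s(r,\xi_\nu)=1-\varepsilon_\nu$ for all $\nu<\theta$. For each $\nu<\theta$, fewer than $\theta$ changes lie in $\operatorname{dom}s_\nu$, and all are in row $r$. Since $\theta\ge\tau_\lambda$, we have $s\le s_\nu$. So $(s,z_\theta)$ forces $|\Delta(\dot f,s^r)|\ge\theta$, a contradiction.

*Claim 3. There is no thread in $W[H]$.*

The poset $K(\lambda,\tau_\lambda)$ is dense in $S*\dot Q$. Here $Q$ consists of the triples $(x,i,c')$, ordered as in $K$ using any $s\in E$ with large enough domain. Thus $W[H]$ is an extension of $W'$ by $A\times Q$. Since $W'$ has the same $\lambda$-sequences as $W$, the proof of Lemma 3(a) shows that $A\times Q$ is $\lambda^+$-Knaster in $W'$.

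Work in $W'$, and suppose $p$ forces that $\dot f$ is a thread. By Lemma 3(d), for each $\alpha<\lambda^+$ there are $p_\alpha\le p$ and a set $y_\alpha$ of size less than $\theta$ such that $p_\alpha\Vdash\Delta(\dot f,e_\alpha^r)\subseteq y_\alpha$. Choose an unbounded $T\subseteq\lambda^+$ on which the $p_\alpha$ are pairwise compatible and the $y_\alpha$ form a $\Delta$-system with root $y$. Then
$$\Delta(e_\alpha^r,e_\beta^r)\subseteq y_\alpha\cup y_\beta\qquad(\alpha,\beta\in T).$$

For $\xi\notin y$, put $f'(\xi)=e_\beta^r(\xi)$ for any $\beta\in T$ with $\xi<\beta$ and $\xi\notin y_\beta$. Such a $\beta$ exists, and the value does not depend on it. Put $f'=0$ on $y$. Then $\Delta(f',e_\alpha^r)\subseteq y_\alpha$ for all $\alpha\in T$. So $f'\in W'$ is a thread, contrary to Claim 2.

Claims 1 and 3 prove the lemma. ∎

## 5. The iteration

From now on $V\models\mathrm{GCH}$ and $F$ is fixed.

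Suppose $j$ witnesses that $\kappa$ is $\rho$-supercompact for $F$, and let $\nu\in[\kappa,\rho]$ be regular. The ultrapower by the derived normal measure on $P_\kappa\nu$ witnesses $\nu$-supercompactness for $F$, because the factor map fixes every ordinal below $\nu^+$. So the notion is first-order, and it passes down to smaller regular degrees.

Call a pair $\kappa\le\lambda$ of regular cardinals *good* if $\kappa$ is $\hat\lambda$-supercompact for $F$. With $\sup\emptyset=0$, define
$$\sigma(\lambda)=\sup\{\kappa\le\lambda:(\kappa,\lambda)\text{ is good}\}.$$

Let $C$ be the closed unbounded class of limit cardinals $\delta$, including $\omega$, such that $\hat\gamma<\delta$ for all regular $\gamma<\delta$. Members of $C$ are closed under $F$. For $\delta\in C$, let $\delta^*$ be the next member of $C$; it has cofinality $\omega$. Let $I_\delta$ be the set of regular cardinals in $[\delta,\delta^*)$.

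Let $P$ be the Easton-support iteration that at each stage $\delta\in C$ forces with the Easton product
$$R^\delta=\prod_{\gamma\in I_\delta}\bigl(\operatorname{Add}(\gamma,F(\gamma))\times K(\gamma,\sigma(\gamma))\bigr).$$
The product is computed in $V[G_\delta]$, while $F$ and $\sigma$ are those of $V$.

**Lemma 5.** For $\delta\in C$, the poset $P_\delta$ has a dense subset of size at most $\delta^+$, and of size at most $\delta$ if $\delta$ is regular. It preserves cofinalities, forces $2^\lambda=F(\lambda)$ for regular $\lambda<\delta$, and forces $(*)$.

*Proof.* We use induction on $\delta$; the case $\delta=\omega$ is trivial. The size bounds follow from GCH and the supports.

Let $\lambda<\delta$ be regular, say $\lambda\in I_\eta$. The stages after $\eta$ are $\lambda^+$-strategically closed. So by Lemma 3, every $\lambda$-sequence of ordinals in $V[G_\delta]$ lies in one of $\lambda^+$ extensions of $V[G_\eta]$, each by a $\lambda^+$-cc poset of size $F(\lambda)$. Hence no regular cardinal above $\lambda$ acquires cofinality $\lambda$. Counting names gives $2^\lambda\le F(\lambda)$ and $\delta^\lambda\le\delta^+$. The Cohen factor gives $2^\lambda\ge F(\lambda)$.

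Thus regular cardinals $\le\delta$ stay regular, and so does $\delta^+$ when $\delta$ is singular. The size bound preserves the remaining regular cardinals. The cardinal $\delta$ remains a strong limit, so if it is singular then $2^\delta=\delta^{\operatorname{cf}\delta}=\delta^+$. The other instances of $(*)$ follow from the size bound. ∎

The tail of $P$ from $\delta$ on is $(\min I_\delta)$-strategically closed, by uniformly definable strategies. As usual, it follows that $V[G]\models\mathrm{ZFC}$. By Lemma 5, cofinalities are preserved and **clause (1) holds**.

For the next lemma and all of Section 6, fix a good pair $(\kappa,\lambda)$ and put $\rho=\hat\lambda$. Fix a witnessing ultrapower $j:V\to M$ by a normal measure on $P_\kappa\rho$. By GCH,
$$|j(\rho^+)|=\rho^+\quad\text{and}\quad j(\rho^+)=\sup j[\rho^+].$$
Write $F'=j(F)$ and $\sigma'=j(\sigma)$.

**Lemma 6.**

(a) $\kappa\in C$, and $\sigma(\gamma)\ge\kappa$ for all regular $\gamma\in[\kappa,\lambda]$.

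(b) For regular $\gamma<\lambda$ we have $F'(\gamma)=F(\gamma)\le\rho$ and $\hat\gamma^M=\hat\gamma$. Also $\hat\lambda^M\ge\rho$.

(c) In $V$, $|F'(\lambda)|=F(\lambda)$, and $|F'(\gamma)|\le F(\gamma)$ for all regular $\gamma\le\rho$.

(d) $\sigma'(\gamma)=\sigma(\gamma)$ for regular $\gamma<\lambda$, and $\sigma'(\lambda)\le\sigma(\lambda)$.

*Proof.* For regular $\gamma<\lambda$ we have $\hat\gamma<\rho$. So $F(\gamma)\le\hat\gamma^+\le\rho$, and hence $F'(\gamma)=F(\gamma)$. Since $M$ and $V$ have the same regular cardinals up to $\rho^+$, induction gives $\hat\gamma^M=\hat\gamma$.

For regular $\gamma<\kappa$ this yields $j(\hat\gamma)=\hat\gamma<j(\kappa)$, so $\hat\gamma<\kappa$. Thus $\kappa\in C$. The rest of (a) holds because supercompactness for $F$ passes down to smaller degrees.

By (a), $j(\kappa)$ is closed under $F'$. So for regular $\gamma\le\rho$ there are two cases: either $F(\gamma)=F'(\gamma)\le\rho$, or $F(\gamma)\ge\rho^+$ and $\rho^+\le F'(\gamma)<j(\kappa)$. Since $|j(\kappa)|=\rho^+\ge F(\lambda)$, this gives (c). It also gives $F'(\lambda)\ge F(\lambda)$, so $\hat\lambda^M\ge\rho$.

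For (d), let $\mu\le\nu\le\rho$ be regular. A normal measure on $P_\mu\nu$ in $M$ is also one in $V$, and the two ultrapower maps agree on $M$. Whether it witnesses supercompactness for $F$ depends only on $F\cap H(\nu^+)$ and the image of $F\cap V_\mu$. Since $F$ and $F'$ agree on $H(\rho^+)$, it is a witness for $F$ in $V$ if and only if it is a witness for $F'$ in $M$.

If $\nu<\rho$, every normal measure on $P_\mu\nu$ has size at most $\rho$ and so belongs to $M$. Taking $\nu=\hat\gamma$ gives $\sigma'(\gamma)=\sigma(\gamma)$ for $\gamma<\lambda$. Finally, if $(\mu,\lambda)$ is good in $M$, then $\mu$ is $\rho$-supercompact for $F'$ in $M$, so $(\mu,\lambda)$ is good in $V$. ∎

## 6. Preserving supercompactness

**Proposition 7.** $\kappa$ is $\lambda$-supercompact in $V[G]$.

*Proof.* Let $\lambda\in I_\delta$, so that $\kappa\le\delta\le\lambda\le\rho<\delta^*$. Put $W=V[G_\delta]$ and $R=R^\delta$, and let $H$ be the $R$-generic given by $G$. We use the notation $A,g,c,e_\alpha,d_\alpha$ of Section 4 at level $\lambda$.

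We will lift $j$ coherently to all the models $W[g][d_\alpha]$. Steps 1–3 take place in an intermediate model $W_1$. Step 4 uses the sequence $\langle e_\alpha\rangle$, which need not belong to $W_1$.

### Step 1. The forcing of $M$ up to $\rho$

By Lemma 6 and the closure of $M$, we have $j(P)_\delta=P_\delta$. This poset has a dense subset of size at most $\rho$. So $N=M[G_\delta]$ is closed under $\rho$-sequences in $W$.

Let $R'\in N$ be stage $\delta$ of $j(P)$. By Lemma 6(b), its index set contains all regular cardinals in $[\delta,\rho]$. By the closure of $N$, the poset $R'_{\le\rho}$ is, in $W$, a product of the kind in Section 4, with parameters $F'$ and $\sigma'$.

In $W$ we project $R_{\le\rho}$ to $R'_{\le\rho}$ coordinatewise.

- Below $\lambda$ the factors are equal, and we use the identity.
- At $\lambda$ we use an isomorphism of the Cohen factors, by Lemma 6(c). We use the identity on $K$, by Lemmas 6(d) and 2(b).
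- On $(\lambda,\rho]$ we use the projections given by Lemmas 6(c) and 2(d).

Let $H'$ be the resulting $W$-generic for $R'_{\le\rho}$, and put $W_1=W[H']\subseteq V[G]$. By the first two items, **$g$ and $c$ belong to $W_1$**.

Apply Lemma 3 to $R'_{\le\rho}$ at level $\rho$. Every $\rho$-sequence of ordinals in $W_1$ has a name in $W$ for a $\rho^+$-cc poset that belongs to $N$ and whose generic belongs to $N[H']$. The name can be taken to have size $\rho$, so it lies in $N$. Hence $N[H']$ is closed under $\rho$-sequences in $W_1$.

### Step 2. Lifting to $W$

Each poset for which we build a generic in this step has at most $|j(\rho^+)|=\rho^+$ maximal antichains in the relevant extension of $M$.

By (F2), there is an $N$-generic $h\in W$ for $R'_{>\rho}$. Since $H'$ is $W$-generic, it is $N[h]$-generic. So $H'\times h$ is $N$-generic for $R'$. The model $N[H'][h]\subseteq W_1$ is still closed under $\rho$-sequences in $W_1$.

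The rest of $j(P_\kappa)$ is $\rho^+$-strategically closed in this model, so (F2) gives a generic for it in $W_1$. Since $P_\kappa$ is a direct limit, $j$ lifts to $V[G_\kappa]$.

In $V[G_\kappa]$, the iteration on $[\kappa,\delta)$ has a dense subset of size at most $\rho$. It is $\kappa$-directed closed by Lemmas 6(a) and 2(a). The pointwise image of its generic therefore has a lower bound. Use (F2) to build a generic below this bound.

We obtain, in $W_1$, an embedding
$$j:W\to M^*,$$
where $M^*$ is closed under $\rho$-sequences in $W_1$. From now on, thinness of subsets of $j(X)$ is computed in $M^*$.

### Step 3. A generic for $j(A\times B)$

Put $\lambda^*=\sup j[\lambda]$, which is less than $j(\lambda)$. For $\eta\ge\lambda^+$, let $X_\eta=X$ and $B_\eta=B$. For $\eta<\rho^+$, define
$$Z_\eta=\bigcup\{j(x):x\in([X_\eta]^{<\lambda})^W\},\qquad Z=\bigcup_{\eta<\rho^+}Z_\eta .$$
Each $Z_\eta$ is a union of at most $\rho$ sets. So it belongs to $M^*$ and has size less than $j(\lambda)$ there. Note that $Z\cap j(X_\eta)=Z_\eta$.

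**Claim.** In $W_1$ there is an $M^*$-generic $(g^*,d)$ for $j(A\times B)$ such that:

- (i) $j[g]\subseteq g^*$;
- (ii) $d=0$ on $Z\times\lambda^*$;
- (iii) $\{a\in Z_\eta:d(a,k)=1\}$ is thin for all $\eta<\rho^+$ and $k<j(\lambda)$.

*Proof of the claim.* Write $g=g_0\times g_1$, where $g_0$ is generic for $R_{<\lambda}$. Since $F(\lambda)\le\rho^+$, the poset $Y=A\times B$ is the increasing union of the regular suborders
$$Y_\eta=R_{<\lambda}\times\operatorname{Add}(\lambda,\min(\eta,F(\lambda)))\times B_\eta\qquad(\eta<\rho^+).$$
Each has size at most $\rho$. By Lemma 3(a) and the continuity of $j$ at $\rho^+$, every maximal antichain of $j(Y)$ in $M^*$ is contained in some $j(Y_\eta)$. There are at most $|j(\rho^+)|$ such antichains. Enumerate them in $W_1$ as $\langle D_\nu:\nu<\rho^+\rangle$.

The poset $R_{<\lambda}$ is $\kappa$-directed closed and has size at most $\rho$. So $j[g_0]$ has a lower bound $p^*$. Also let
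$$m_\eta=\bigcup\{j(p):p\in g_1,\ \operatorname{dom}p\subseteq\eta\times\lambda\}.$$
This is a Cohen condition in $M^*$. For $\eta<\zeta$, the restriction of $m_\zeta$ to $j(\eta\times\lambda)$ is $m_\eta$.

We construct strictly increasing ordinals $\eta_\nu<\rho^+$ and decreasing conditions $q_\nu\in j(Y_{\eta_\nu})$. Stage $\nu$ has three moves.

1. Take a lower bound of the earlier conditions, using unions in the last two factors. At stage $0$, start with $(p^*,\emptyset,(\emptyset,\lambda^*,\emptyset))$. Choose $\eta_\nu$ above the earlier ones with $D_\nu\subseteq j(Y_{\eta_\nu})$.
2. Add $m_{\eta_\nu}$ to the Cohen coordinate. Enlarge the $j(B)$-coordinate $(x,i,b)$ to $(x\cup Z_{\eta_\nu},i,b')$, putting $0$ in every new entry.
3. Extend within $j(Y_{\eta_\nu})$ to a condition $q_\nu$ below a member of $D_\nu$.

Move 1 is possible by the closure of $M^*$. Move 2 is consistent because the Cohen coordinate of each earlier $q_\mu$ contains $m_{\eta_\mu}$ and has domain inside $j(\eta_\mu\times\lambda)$. The $q_\nu$ generate a generic filter satisfying (i).

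Since $Z\cap j(X_{\eta_\nu})=Z_{\eta_\nu}$, points of $Z$ enter the $j(B)$-coordinate only in move 2. All columns below $\lambda^*$ are present from the start, so (ii) holds.

A column $k\ge\lambda^*$ is created in move 3 of some stage $\nu$. By the order on $j(B)$, its set of $1$'s in $Z_{\eta_\nu}$ is thin. All other points of $Z$ enter later and receive $0$ in this column. This proves (iii) and the claim.

### Step 4. Coherent lifts

Work in $V[G]$. Define $t$ on $\bigcup_{\alpha<\lambda^+}j(X_\alpha)$ by
$$t(a)=j(e_\beta)(a),\quad\text{where }\beta\text{ is least with }a\in j(X_\beta).$$
For $\alpha<\lambda^+$, the sequence $\langle e_\beta:\beta\le\alpha\rangle$ lies in $W$. So $\langle j(e_\beta):\beta\le\alpha\rangle$ and $t{\restriction}j(X_\alpha)$ lie in $M^*$. Moreover,
$$\Delta(t,j(e_\alpha))\subseteq\bigcup_{\beta<\alpha}j(\Delta(e_\beta,e_\alpha)).$$
The right side is a union of at most $\lambda$ sets that are $j(\sigma(\lambda))$-thin, and $\lambda<j(\kappa)\le j(\sigma(\lambda))$. By $(\dagger)$ in $M^*$,

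$$\Delta(t,j(e_\alpha))\text{ is thin.}\tag{$\ddagger$}$$

For $x\in([X]^{<\lambda})^W$ and $i<\lambda$, the function $c{\restriction}(x\times i)$ lies in $W$. The images of these functions under $j$ cohere, and their union is a function $m:Z\times\lambda^*\to2$. For $\alpha<\lambda^+$, the restriction $m{\restriction}(Z_\alpha\times\lambda^*)$ is a union of $\lambda$ of these images. Since $c\in W_1$, this restriction belongs to $M^*$.

For $a\in\operatorname{dom}t$ and $k<j(\lambda)$, define
$$c^*(a,k)=\begin{cases}m(a,k)&\text{if }(a,k)\in Z\times\lambda^*,\\ d(a,k)+t(a)&\text{otherwise.}\end{cases}$$
For $\alpha<\lambda^+$, put
$$d_\alpha^*=c^*{\restriction}(j(X_\alpha)\times j(\lambda))+j(e_\alpha).$$

*The function $d_\alpha^*$ is generic for $j(B_\alpha)$ over $M^*[g^*]$.* By (ii),
$$d_\alpha^*=d{\restriction}(j(X_\alpha)\times j(\lambda))+w_\alpha,$$
where $w_\alpha$ equals $m+j(e_\alpha)$ on $Z_\alpha\times\lambda^*$ and equals $t+j(e_\alpha)$ elsewhere. We have seen that both pieces lie in $M^*$, so $w_\alpha\in M^*$. By $(\ddagger)$, every column $k\ge\lambda^*$ of $w_\alpha$ has a thin set of $1$'s. Now apply Lemma 1(a),(c).

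*The map $j$ sends the filter of $d_\alpha$ into the filter of $d_\alpha^*$.* Let $q=(x,i,b)$ be in the filter of $d_\alpha$. We check the criterion of Lemma 1(b) for $j(q)$. Since $b=(c+e_\alpha){\restriction}(x\times i)$, the definition of $m$ gives $j(b)\subseteq d_\alpha^*$. Let $k\ge j(i)$ and put $u=\{a\in j(x):d_\alpha^*(a,k)=1\}$.

- If $k<\lambda^*$, choose $q'=(x',i',b')\le q$ in the filter of $d_\alpha$ with $k<j(i')$. Then $j(q')\le j(q)$ and $j(b')\subseteq d_\alpha^*$, so $u$ is thin.
- If $k\ge\lambda^*$, then $u\subseteq\{a\in Z_\alpha:d(a,k)=1\}\cup\Delta(t,j(e_\alpha))$. This is thin by (iii) and $(\ddagger)$.

So $j$ lifts to elementary embeddings
$$j_\alpha:W[g][d_\alpha]\to M^*[g^*][d_\alpha^*],\qquad j_\alpha(g)=g^*,\quad j_\alpha(d_\alpha)=d_\alpha^*.$$
For $\alpha<\beta$ we have $d_\alpha=(d_\beta+e_\beta){\restriction}(X_\alpha\times\lambda)+e_\alpha$. Applying $j_\beta$ gives $j_\beta(d_\alpha)=d_\alpha^*$. Hence $j_\beta$ extends $j_\alpha$.

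### Step 5. The measure

The set $P_\kappa\lambda$ is the same in $W$ and $V[G]$, and it has size $\lambda$ in $W$. The stages of $P$ after $\delta$ add no $\lambda$-sequences. So by Lemma 3(c), each of the following objects of $V[G]$ lies in some $W[g][d_\alpha]$: a subset of $P_\kappa\lambda$, a sequence of fewer than $\kappa$ such subsets, and a function $P_\kappa\lambda\to\lambda$.

The maps $j_\alpha$ are uniformly definable in $V[G]$ and cohere. So in $V[G]$ we may define
$$U=\{y\subseteq P_\kappa\lambda: j[\lambda]\in j_\alpha(y)\text{ for all sufficiently large }\alpha<\lambda^+\}.$$
Each instance of the ultrafilter property, fineness, $\kappa$-completeness or normality is verified in the usual way with a single $j_\alpha$. Thus $U$ is a normal measure on $P_\kappa\lambda$ in $V[G]$. ∎

## 7. Proof of the Main Theorem and the corollaries

Clause (1) was proved in Section 5.

**Clause (2).** The first assertion is Proposition 7. For the second, let $\kappa$ be $\lambda$-supercompact in $V[G]$. It is then $\lambda$-supercompact in $V[G_\eta]$ for large $\eta\in C$.

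By (1), the inaccessible $\kappa$ is closed under $F$, and hence under $\gamma\mapsto\hat\gamma$. So $\kappa\in C$, and therefore $\kappa>(\omega^*)^+\ge|R^\omega|$.

Let $V_1$ be the extension of $V$ by the part of $R^\omega$ above $\omega$. Then $V[G_\eta]$ is obtained from $V_1$ by $\operatorname{Add}(\omega,F(\omega))$ followed by $F(\omega)^+$-strategically closed forcing. By (F3), $\kappa$ is $\lambda$-supercompact in $V_1$. By the Lévy–Solovay theorem, it is so in $V$.

**Clause (3).** The implications (c)⇒(b)⇒(a) hold in ZFC. For the first, push a supercompactness measure forward by $x\mapsto\sup x$.

Assume (a), and let $\lambda\in I_\delta$. The stages after $\delta$ add no subsets of $\lambda^+$, so Lemma 4 gives $\theta<\sigma(\lambda)$. Hence there is a good pair $(\kappa,\lambda)$ with $\theta<\kappa\le\lambda$. Proposition 7 gives (c).

**Clause (4).** We derive this from (3) in ZFC. If $\mu\in(\theta,\kappa]$ is $\lambda$-supercompact, a normal measure on $P_\mu\lambda\subseteq P_\kappa\lambda$ gives the required ultrafilter.

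Conversely, let $U$ be a fine $\theta$-indecomposable ultrafilter on $P_\kappa\lambda$. For regular $\gamma\in[\kappa,\lambda]$, its image under $x\mapsto\sup(x\cap\gamma)$ is a uniform $\theta$-indecomposable ultrafilter on $\gamma$. We show by induction on such $\gamma$ that some cardinal in $(\theta,\kappa]$ is $\gamma$-supercompact.

By (3), some $\mu'\in(\theta,\gamma]$ is $\gamma$-supercompact. If $\mu'\le\kappa$, we are done. Otherwise, for each regular $\nu\in[\kappa,\mu')$, the induction hypothesis gives a $\nu$-supercompact cardinal in $(\theta,\kappa]$. Since $\mu'$ is inaccessible, a single $\mu\in(\theta,\kappa]$ works for unboundedly many $\nu<\mu'$. By (F4), $\mu$ is $\gamma$-supercompact.

**Clause (5).** Let $\kappa$ be $\lambda$-strongly compact. Then $\kappa$ is measurable. By (4), for every regular $\theta<\kappa$ there is a $\lambda$-supercompact cardinal in $(\theta,\kappa]$. So $\kappa$ is $\lambda$-supercompact or a limit of such cardinals. The converse follows from (F4). ∎

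**Proof of Corollary A.** Take $F(\lambda)=\lambda^+$. Then $\hat\lambda=\lambda$, and every $\lambda$-supercompactness embedding satisfies $j(F)\cap H(\lambda^+)=F\cap H(\lambda^+)$. So (2) is an equivalence. GCH holds at regular cardinals by (1). Every singular cardinal $\delta$ belongs to $C$, and $2^\delta=\delta^+$ holds in $V[G_\delta]$ by Lemma 5. The tail adds no subsets of $\delta$, so this persists in $V[G]$. ∎

**Proof of Corollary B.** Let $\kappa$ be supercompact in $V$ and let $\rho\ge\kappa$ be regular. Since $F$ is $\Sigma_2$-definable, there is a formula $\psi$ such that $F(\gamma)=\beta$ if and only if some $V_\eta$ satisfies $\psi(\gamma,\beta)$.

Choose a $\rho$-supercompactness embedding $j:V\to M$ with critical point $\kappa$ such that $M$ contains a witnessing $V_\eta$ for every regular $\gamma\le\rho$. Then $j(F)(\gamma)=F(\gamma)$ for all these $\gamma$, so $\kappa$ is $\rho$-supercompact for $F$. As $\rho$ was arbitrary, (2) shows that $\kappa$ remains supercompact. It also shows that no new supercompact cardinals appear. ∎

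## References

[A1] A. W. Apter, *Failures of GCH and the level by level equivalence between strong compactness and supercompactness*, Math. Logic Quart. 49 (2003).

[A2] A. W. Apter, *An Easton theorem for level by level equivalence*, Math. Logic Quart. 51 (2005).

[A3] A. W. Apter, *Inaccessible cardinals, failures of GCH, and level-by-level equivalence*, Notre Dame J. Formal Logic 55 (2014), 431–444.

[A4] A. W. Apter, *A new Easton theorem for supercompactness and level by level equivalence*, Bull. Polish Acad. Sci. Math. 65 (2017).

[AS] A. W. Apter and S. Shelah, *On the strong equality between supercompactness and strong compactness*, Trans. Amer. Math. Soc. 349 (1997), 103–128; arXiv:math/9502232.

[BDM] S. Ben-David and M. Magidor, *The weak □\* is really weaker than the full □*, J. Symbolic Logic 51 (1986).

[C] J. Cummings, *Iterated forcing and elementary embeddings*, in: Handbook of Set Theory, Springer, 2010.

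[CFH] B. Cody, S.-D. Friedman and R. Honzik, *Easton functions and supercompactness*, Fund. Math. 226 (2014), 279–296.

[G1] G. Goldberg, *The Ultrapower Axiom*, De Gruyter, 2022; see also arXiv:2006.03293.

[G2] G. Goldberg, *Compactness and comparison*, arXiv:1801.09153.

[H] J. D. Hamkins, *Extensions with the approximation and cover properties have no new large cardinals*, Fund. Math. 180 (2003).

[K] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.

[LRZ] C. Lambie-Hanson, A. Rinot and J. Zhang, *Squares, ultrafilters and forcing axioms*, arXiv:2401.15693.

[Ma] M. Magidor, *On the existence of nonregular ultrafilters and the cardinality of ultrapowers*, Trans. Amer. Math. Soc. 249 (1979).

[Me1] T. K. Menas, *On strong compactness and supercompactness*, Ann. Math. Logic 7 (1975), 327–359.

[Me2] T. K. Menas, *Consistency results concerning supercompactness*, Trans. Amer. Math. Soc. 223 (1976).

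[RYY] A. Rinot, Z. You and J. Yuan, *Ketonen's question and other cardinal sins*, arXiv:2408.01547.

[S] M. Sheard, *Indecomposable ultrafilters over small large cardinals*, J. Symbolic Logic 48 (1983).
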